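\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\DD{\mathcal{D}}
\newcommand\GG{\mathcal{G}}
\newcommand\NN{\mathcal{N}}
\newcommand\II{\mathcal{I}}
\newcommand\VV{\mathcal{V}}
\newcommand\Af{\mathcal{A}}
\newcommand\Orb{\mathcal{O}}
\newcommand\Stab{\mathcal{S}}
\newcommand\mm{\mathfrak{m}}
\newcommand\hh{\mathfrak{h}}
\newcommand\Flow{\mathbf{F}}
\newcommand\id{\mathrm{id}}
\newcommand\Int{\operatorname{Int}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dom{\operatorname{dom}}
\newcommand\eps{\varepsilon}

\title[Local inverses of orbit maps]{Local inverses of orbit maps for arbitrary analytic singularities}
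\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a smooth map from a closed manifold $M$ to $\RR^p$ which is real analytic in some smooth chart near each point.
We prove that the orbit of $f$ under the diffeomorphism group of $M$ is locally closed in the $C^\infty$ topology and that the orbit map is a locally trivial principal fibration.
The dimensions are arbitrary, and the singularities may be non-isolated and of infinite codimension.
The same holds for contact equivalence, and more generally for sections of vector bundles with a semialgebraic structure group.
Stabilizers and orbits therefore have the homotopy types of CW-complexes.
We also show that every smooth family of maps equivalent to $f$ is locally trivial, and that the shift map along the vector fields annihilating $f$ has a continuous right inverse near the identity of the stabilizer.
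\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a smooth ($C^\infty$) closed manifold of dimension $n\geq1$ and $\DD(M)$ be its group of diffeomorphisms.
For a smooth map $f:M\to\RR^p$ denote by
$$
\Stab(f)=\{h\in\DD(M): f\circ h=f\},\qquad \Orb(f)=\{f\circ h: h\in\DD(M)\}
$$
its \emph{stabilizer} and \emph{orbit}.
They carry the topologies induced by the $C^\infty$ topologies of $\DD(M)$ and $C^\infty(M,\RR^p)$.
Define the \emph{orbit map}
$$
q_f:\DD(M)\to\Orb(f),\qquad q_f(h)=f\circ h .
$$

S.~Maksymenko's computation of the homotopy types of stabilizers and orbits of functions on surfaces \cite{MakAGAG,MakIso} rests on two local inverses.
The first is a local inverse of the shift map along a Hamiltonian flow of $f$, and it describes $\Stab(f)$ near the identity.
Its continuity is proved in \cite{MakLI} when the singularities of $f$ are homogeneous polynomials without multiple factors.
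That paper also shows, by means of irrational flows, that continuity can fail for other vector fields.

The second is a local right inverse of $q_f$, which makes $q_f$ a fibration.
For Morse functions it goes back to J.~Cerf \cite{Cerf}.
For functions of finite codimension it comes from F.~Sergeraert's implicit function theorem \cite{Ser}, see also \cite{MakAGAG}.
Recent work still relies on that theorem, e.g.\ \cite[Th.~1.1.2]{MM}, while in \cite{MakIso} the fibration property is taken as an axiom.

A function with a non-isolated critical point has infinite codimension, and so has every map $M\to\RR^p$ with $p\geq2$.
In infinite codimension there are results for special classes of maps: on orbits of immersions \cite{CMM}, and on stabilizers of Morse--Bott functions \cite{KM} and of functions on surfaces with critical circles \cite{Fe}.
For analytic \emph{germs} and analytic coordinate changes, H.~Hauser and G.~M\"uller \cite{HM1,HM2} proved a triviality theorem for families and a rank theorem, without assuming that the singularity is isolated.

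The aim of this paper is to construct both local inverses for all analytic singularities in all dimensions (Theorems~\ref{th:main} and~\ref{th:shift}).
In particular, the orbit of an analytic map is open in its closure, like an orbit of an algebraic group.

There are two difficulties.
The orbit has no finite-dimensional transversal.
It might also return arbitrarily close to $f$ by means of diffeomorphisms far from the identity, as an irrational line does on the torus.
We treat the first difficulty by induction over a stratification, in the way \L ojasiewicz and Malgrange treat linear equations \cite{Mal,Tou}.
For the second we use strata which are defined for all nearby maps, and show that a nearby map of the same orbit cannot lose any part of them.

\subsection{Structure of the paper.}
In \S\ref{sect:maps} we define the groups and the shift map, and in \S\ref{sect:main} we state the results.
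\S\ref{sect:examples} shows why the hypotheses are needed.
\S\ref{sect:tame} contains an inverse function theorem along non-compact subanalytic manifolds.

In \S\ref{sect:formal} we prove that the Taylor series of $f$ at different points are distinguished by jets of one finite order.
In \S\ref{sect:strat} these jets are used to stratify $M$.
\S\ref{sect:flat} gives the estimates near the boundary of a stratum, and \S\ref{sect:step} contains the inductive step.
The theorems are proved in \S\ref{sect:proof} and \S\ref{sect:proofshift}.

\subsection{Preliminaries.}
A smooth map \emph{vanishes to order $l$} on a set if its derivatives of order $<l$ vanish there.
It is \emph{flat} on the set if this holds for all $l$.
The $C^l$ norm is denoted by $\|\cdot\|_l$.

A subset of a Euclidean space will be called \emph{tame} if it is globally subanalytic, and a map is tame if its graph is.
Semialgebraic sets and restrictions of analytic maps to compact balls are tame.
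So is everything defined from tame sets by a first order formula, e.g.\ images, closures, distance functions and derivatives.
A \emph{tame manifold} is a tame smooth submanifold.
The components of a manifold are allowed to have different dimensions.
We use the following standard facts, see \cite{DM} and, for (T3), \cite{Mil}.

\begin{enumerate}
\item[(T1)]
Every tame set $A$ is a finite disjoint union of connected tame manifolds, called \emph{cells}.
If $A\neq\varnothing$, then $\dim(\overline A\setminus A)<\dim A$.
A tame smooth map sends the set where its rank is $<d$ to a set of dimension $<d$.
\item[(T2)]
(\L ojasiewicz inequality.)
Let $\delta:K\to(0,1]$ be a proper continuous tame function.
Then every continuous tame function on $K$ is bounded in absolute value by a power of $2/\delta$.
\item[(T3)]
A tame smooth function on a connected tame manifold which is flat at one point is identically zero.
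\end{enumerate}
By (T3) the zero set of a non-zero tame smooth function on a cell has smaller dimension than the cell.
Induction on dimension then gives:
\begin{enumerate}
\item[(T4)]
Given a tame subset of a tame manifold and a family of tame smooth functions on that manifold, some finite subfamily has the same common zeros in the subset.
\end{enumerate}

\section{Orbit map and shift map}\label{sect:maps}
Let $H\subset GL_p(\RR)$ be a closed semialgebraic subgroup with Lie algebra $\hh$, and $E\to M$ be a smooth vector bundle of rank $p$ with structure group $H$.
By a \emph{chart} we mean a smooth coordinate chart of $M$ together with a smooth $H$-trivialization of $E$ over it.

Denote by $\GG$ the automorphism group of $E$.
It consists of pairs $(h,A)$, where $h\in\DD(M)$ and $A(x):E_{h(x)}\to E_x$ is a smooth family of $H$-isomorphisms.
With the $C^\infty$ topology $\GG$ is a separable metrizable Fr\'echet Lie group.
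It acts continuously from the right on the space $\Gamma(E)$ of smooth sections:
$$
\bigl(f\cdot(h,A)\bigr)(x)=A(x)\,f(h(x)).
$$
From now on $\Stab(f)$, $\Orb(f)$ and $q_f:\GG\to\Orb(f)$ refer to this action.

For $H=\{1\}$ we get $\GG=\DD(M)$ and the \emph{right} equivalence considered above.
This includes maps into any analytic submanifold of $\RR^p$, such as the circle.
For $H=GL_p(\RR)$ we get \emph{contact} equivalence, in which zero sets are compared together with their ideals.
Other choices of $H$ give equivalence and congruence of matrix-valued functions.

Suppose $H=\{1\}$.
Denote by $\mathfrak{s}(f)$ the $C^\infty(M)$-module of smooth vector fields $F$ with $df(F)=0$.
Given $F_1,\ldots,F_N\in\mathfrak{s}(f)$ and $a\in\RR^N$, let $\Flow(\cdot,a)$ be the time one map of $\sum a_iF_i$.
The \emph{shift map} of these vector fields is
$$
\varphi:C^\infty(M,\RR^N)\to C^\infty(M,M),\qquad \varphi(\alpha)(x)=\Flow(x,\alpha(x)).
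$$
For $N=1$ this is the shift map of \cite{MakTA,MakLI}.
We always have $f\circ\varphi(\alpha)=f$, so $\varphi$ maps a neighbourhood of zero into $\Stab(f)$.

\section{Main result}\label{sect:main}
\begin{definition}
A section $f\in\Gamma(E)$ is \emph{locally analytic} if every point of $M$ lies in a chart in which $f$ is real analytic.
\end{definition}
The transitions between these charts are only assumed to be smooth.
So this class is invariant under $\GG$.
It contains all analytic maps, all Morse--Bott functions and, by finite determinacy \cite{Tou}, all functions of finite codimension.

\begin{theorem}\label{th:main}
Let $f\in\Gamma(E)$ be locally analytic.
Then there exist an open neighbourhood $\NN$ of $f$ in the closure $\overline{\Orb(f)}\subset\Gamma(E)$ and a continuous map $\sigma:\NN\to\GG$ such that $\sigma(f)=1$ and
$$
g\cdot\sigma(g)=f\qquad\text{for all } g\in\NN .
$$
Hence $\Orb(f)$ is locally closed in $\Gamma(E)$, and $q_f:\GG\to\Orb(f)$ is a locally trivial principal $\Stab(f)$-fibration.
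\end{theorem}

Thus a continuous family of sections, each of which is equivalent to $f$, is locally trivial.
The same is true for smooth families.
This is an analogue of the Fischer--Grauert theorem \cite{FG}, and of \cite{HM1}.

\begin{theorem}\label{th:families}
Let $f$ be locally analytic and $(g_s)$ be a smooth family of sections, parametrized by a manifold without boundary, such that $g_s\in\Orb(f)$ for each $s$.
Then near every value of the parameter there is a smooth family $\sigma_s\in\GG$ with $g_s\cdot\sigma_s=f$.
\end{theorem}

\begin{theorem}[cf.\ {\cite[\S3]{MakLI}}]\label{th:shift}
Let $H=\{1\}$ and $f:M\to\RR^p$ be locally analytic.
Then the module $\mathfrak{s}(f)$ is finitely generated.
Let $\varphi$ be the shift map of any finite system of generators.
Then there is a continuous map $h\mapsto\alpha_h\in C^\infty(M,\RR^N)$, defined on a neighbourhood of $\id_M$ in $\Stab(f)$, such that $\alpha_{\id}=0$ and $\varphi(\alpha_h)=h$.
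\end{theorem}

\begin{corollary}\label{cor:main}
Let $f\in\Gamma(E)$ be locally analytic.
\begin{enumerate}
\item[\rm(1)]
$\Stab(f)$ and $\Orb(f)$ are absolute neighbourhood retracts (ANRs) and have the homotopy types of countable CW-complexes.
There is an exact sequence
$$\cdots\to\pi_i\Stab(f)\to\pi_i\GG\to\pi_i\Orb(f)\to\pi_{i-1}\Stab(f)\to\cdots.$$
\item[\rm(2)]
For all large $r$, the identity path component of $\Stab(f)$ in the $C^r$ topology is the same as in the $C^\infty$ topology.
\item[\rm(3)]
If $g\in\Gamma(E)$ and $\overline{\Orb(g)}=\overline{\Orb(f)}$, then $g$ is equivalent to $f$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The product $\Stab(f)\times\NN$ is homeomorphic to an open subset of $\GG$, so it is an ANR \cite{Pal}.
Its factors are retracts of it and are ANRs as well.
Since being an ANR is a local property of metrizable spaces, $\Orb(f)$ is an ANR.
A separable ANR has the homotopy type of a countable CW-complex \cite{Milnor}.
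The sequence is that of the fibration $q_f$.

(2) By (1) the $C^\infty$ identity path component is an open subgroup.
So it contains a $C^r$ neighbourhood of $1$ in $\Stab(f)$ for all large $r$.
It is then open and closed in the $C^r$ topology.

(3) The orbit $\Orb(g)$ meets $\NN$, and $\NN\subset\Orb(f)$.
\end{proof}

\begin{remark}
In Theorems~\ref{th:main} and~\ref{th:families} analyticity of $f$ is used only through (T1)--(T3).
So they also hold when $f$ is smooth and locally definable in a polynomially bounded o-minimal structure which contains the globally subanalytic sets and has $C^\infty$ cell decomposition.
This covers the quasianalytic Denjoy--Carleman classes of \cite{RSW}.
We do not treat manifolds with boundary or left-right equivalence, and we do not construct a smooth manifold structure on $\Orb(f)$.
\end{remark}

\section{Examples when orbit map is not open}\label{sect:examples}

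{\bf A flat function.}
Take disjoint closed balls $B_j$ in one chart of $M$, converging to a point.
Let $b_j\geq0$ be a bump function supported in $B_j$ whose only critical point with positive value is a non-degenerate maximum $x_j$.
Let $h_j$ be a diffeomorphism supported in $B_j$ with $h_j(x_j)=x_j$ and $dh_j(x_j)=2\cdot\id$.
If $\eps_j>0$ decrease fast enough, then $f=\sum\eps_jb_j$ is smooth, the values $f(x_j)$ are distinct, and $f\circ h_j\to f$.
Any diffeomorphism $h$ with $f\circ h=f\circ h_j$ fixes $x_j$, and comparison of Hessians gives $|\det dh(x_j)|=2^n$.
So $q_f$ is not open.

{\bf A non-algebraic structure group.}
Let $H$ consist of the matrices $\mathrm{diag}(e^s,e^{is},e^{i\sqrt2s})$, $s\in\RR$, acting on $\RR\oplus\mathbb{C}^2$, and let $f\equiv(0,1,1)$.
There are constants $s_j\to\infty$ whose matrices move $f$ arbitrarily little.
The gauge part of an element of $\GG$ is determined by the image of $f$.
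So $q_f$ is not open, although $H$ is closed.

{\bf Vector fields.}
The action of $\DD(M)$ on vector fields is not of the type considered in \S\ref{sect:maps}, because $A$ is then determined by $dh$.
The theorem fails for it.
Indeed, the $SL_2(\ZZ)$-orbit of a constant field of irrational slope on $T^2$ is dense in the plane of constant fields.
Fields of rational slope are not conjugate to it, so its $\DD(T^2)$-orbit is not locally closed.

The last two examples are variants of the irrational flows in \cite[\S5]{MakLI}.

\section{Inverses of tame maps}\label{sect:tame}
\begin{lemma}\label{lm:inv}
Every tame manifold $N\subset\RR^a$ admits a tame smooth retraction $\pi_N$ from a tame open neighbourhood.

Let $\Psi:N\to N'$ be a tame smooth map of tame manifolds which embeds a tame submanifold $S\subset N$.
Suppose that $\Psi$ is an immersion at all points of $S$, or a submersion at all points of $S$.
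Then there is a tame smooth map $\Lambda$ from a tame open neighbourhood of $\Psi(S)$ in $N'$ to $N$ such that
\begin{enumerate}
\item[\rm(a)] in the first case, $\Lambda\circ\Psi=\id$ on a tame open neighbourhood of $S$;
\item[\rm(b)] in the second case, $\Psi\circ\Lambda=\id$ and $\Lambda\circ\Psi|_S=\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $d\Psi$ be invertible at the points of $S$.
For $x\in S$ let $r(x)\leq1$ be the largest number such that $\Psi$ is an injective local diffeomorphism on $\{y\in N:|y-x|<r(x)\}$.
Let $r'(x)\leq1$ be the largest number such that $z\in S$ and $|\Psi(z)-\Psi(x)|<r'(x)$ imply $|z-x|<r(x)/4$.
Both functions are positive and tame, and $r$ is $1$-Lipschitz.
The union of the sets
$$
N_x=\{y\in N:\ |y-x|<r(x)/4,\ \ |\Psi(y)-\Psi(x)|<r'(x)/2\}
$$
is a tame open neighbourhood of $S$.
Suppose $y_1\in N_{x_1}$ and $y_2\in N_{x_2}$ have the same image, and $r'(x_1)\geq r'(x_2)$.
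Then $|x_1-x_2|<r(x_1)/4$.
So both $y_i$ lie within $r(x_1)$ of $x_1$, and they coincide.
Thus $\Psi$ is invertible on this neighbourhood.

Applying this to the map $(x,v)\mapsto x+v$ on the normal bundle gives the retraction.
For (a) apply it to $(y,v)\mapsto\pi_{N'}(\Psi(y)+v)$, where $v\in T_{\Psi(y)}N'$ is orthogonal to $d\Psi(T_yN)$.
For (b) apply it to $(x,v)\mapsto\Psi(\pi_N(x+v))$, where $x\in S$ and $v\in T_xN$ is orthogonal to $T_xS+\ker d_x\Psi$.
\end{proof}

\section{Taylor series of $f$}\label{sect:formal}
From now on $f$ is locally analytic.
Choose charts $D_1,\ldots,D_m$, each an open unit disk in $\RR^n$, such that the $i$-th chart extends to a neighbourhood of $\overline{D_i}$ and $f$ is analytic there.
Let $D_i(r)$ be the closed concentric disk of radius $r$.
We assume that the disks $D_i(1/2)$ cover $M$.
Translate the $D_i$ so that they are disjoint in $\RR^n$, and let $X\subset\RR^n$ be their union.
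Every section $g$ becomes a smooth map $X\to\RR^p$, and $f$ becomes a tame one.

Let $R=\RR[[t_1,\ldots,t_n]]$ and $\mm$ be its maximal ideal.
We also write $\mm^l$ for $\mm^lR^p$.
For $x\in X$ let $g_x\in R^p$ be the Taylor series of $t\mapsto g(x+t)$.

Denote by $G$ the group of pairs $\gamma=(\phi,A)$, where $\phi$ is the Taylor series of a diffeomorphism germ of $(\RR^n,0)$ and $A$ is that of a smooth germ $(\RR^n,0)\to H$.
It acts linearly on $R^p$ by $w\cdot\gamma=A\,(w\circ\phi)$ and preserves each $\mm^l$.
The $G$-orbit of $g_x$ depends only on the point of $M$ represented by $x$.
Moreover,
\begin{equation}\label{eq:pointwise}
g_x\in f_y\cdot G\qquad\text{if $g=f\cdot(h,A)$ and $y$ represents $h(x)$.}
\end{equation}

Let $G_k$, $k\geq1$, be the group of $k$-jets of elements of $G$.
Each $\gamma\in G_k$ has a unique lift $\tilde\gamma=(\phi,A_0\exp\eta)\in G$ in which $A_0\in H$, and $\phi,\eta$ are polynomials of degree $\leq k$ without constant terms.
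In the coordinates $(\phi,A_0,\eta)$ the group $G_k$ is a tame manifold, and all Taylor coefficients of $\tilde\gamma$ are tame smooth functions on it.

Put $V=\RR^n\oplus\hh$ and $\Theta=R\otimes V$.
For $\zeta=(\xi,\eta)\in\Theta$ define
$$
\zeta w=dw(\xi)+\eta\,w,\qquad e(\zeta)=(t+\xi,\ \exp\eta).
$$
The expression $\zeta w$ is $R$-linear in $\zeta$.
The set $U=e(\mm^2\Theta)$ is the subgroup of elements of $G$ with trivial $1$-jet.
For $\zeta\in\mm^j\Theta$, $j\geq2$, we have
\begin{equation}\label{eq:linearize}
w\cdot e(\zeta)\equiv w+\zeta w \mod \mm^{2j}.
\end{equation}

Let $P_l$ be the Euclidean space of homogeneous polynomial maps $\RR^n\to\RR^p$ of degree $l$, and $[w]_l\in P_l$ be the degree $l$ part of $w$.
Put
$$
I_l(w)=\{\,[\zeta w]_l\ :\ \zeta\in\Theta,\ \zeta w\in\mm^l\,\}\subset P_l .
$$
Then $\bigoplus_l I_l(w)$ is a graded $\RR[t]$-module.
We call $l\mapsto\dim I_l(w)$ the \emph{Hilbert function} of $w$.
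The chain rule gives $\Theta(w\cdot\gamma)=(\Theta w)\cdot\gamma$, so this function is constant on $G$-orbits.

\begin{lemma}\label{lm:initial}
If $\gamma\in U$ and $w\cdot\gamma-w\in\mm^l$, then $[w\cdot\gamma-w]_l\in I_l(w)$.
\end{lemma}
\begin{proof}
The jet groups of $U$ are simply connected and nilpotent, so their exponential maps are bijective.
Hence $w\cdot\gamma=\sum_{j\geq0}\zeta^jw/j!$ for some $\zeta\in\mm^2\Theta$.
The operator $\zeta$ raises the order of every series.
So $w\cdot\gamma-w$ and $\zeta w$ have the same order and the same lowest homogeneous part.
\end{proof}

The next proof is the standard argument with the diagram of initial exponents, see \cite{BM,BCM}.

\begin{lemma}\label{lm:uniform}
There is a finite partition of $X$ into cells on each of which the Hilbert function of $f_x$ is constant.
There is also $c\geq0$ such that for all $x\in X$ the module $\bigoplus_l I_l(f_x)$ is generated in degrees $\leq c$.
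Consequently
\begin{equation}\label{eq:AR}
\Theta f_x\cap\mm^l\subset(\mm^{l-c}\Theta)f_x,\qquad l\geq c.
\end{equation}
\end{lemma}
\begin{proof}
By induction on dimension it suffices to prove the first two statements on a given cell $C$ outside a tame subset of smaller dimension.
The ring $\mathcal{R}$ of tame smooth functions on $C$ is an integral domain by (T3).
Regard $f_x$ as an element of $\mathcal{R}[[t]]^p$, and let $\mathcal{M}$ be the module of all $\zeta f_x$ with $\zeta\in\mathcal{R}[[t]]\otimes V$.

Order the monomials $t^\alpha e_j$ lexicographically by $(|\alpha|,j,\alpha)$, where $e_j$ is the standard basis of $\RR^p$.
Let $\mathfrak{N}$ be the set of smallest monomials of non-zero elements of $\mathcal{M}$.
Let $\mathfrak{N}_x$ be the analogous set for $\Theta f_x$ at a point $x\in C$.
By Dickson's lemma there are $b_1,\ldots,b_q\in\mathcal{M}$ such that $\mathfrak{N}$ consists of the multiples of their smallest monomials.
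Let $\Delta\in\mathcal{R}\setminus\{0\}$ be the product of the coefficients of those monomials.

If $\Delta(x)\neq0$, then $\mathfrak{N}\subset\mathfrak{N}_x$.
Consider the matrix of the map $\zeta\mapsto\zeta f_x$ modulo $\mm^{l+1}$; its entries lie in $\mathcal{R}$.
The number of monomials of degree $\leq l$ in $\mathfrak{N}_x$ is its rank at $x$.
The number of those in $\mathfrak{N}$ is its rank over the fraction field of $\mathcal{R}$, which is not smaller.
So $\mathfrak{N}_x=\mathfrak{N}$.

Thus $\dim I_l(f_x)$ is the number of monomials of degree $l$ in $\mathfrak{N}$.
Cancelling smallest monomials one after another shows that the lowest homogeneous parts of the $b_i(x)$ generate $\bigoplus_lI_l(f_x)$.
This proves both statements where $\Delta\neq0$.

It follows that an element of $\Theta f_x\cap\mm^l$ is congruent modulo $\mm^{l+1}$ to an element of $(\mm^{l-c}\Theta)f_x$.
Iteration gives \eqref{eq:AR}.
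\end{proof}

\begin{lemma}\label{lm:normal}
Let $C\subset X$ be a tame manifold on which the Hilbert function of $f_x$ is locally constant.
Then to all $x\in C$ and $u\in R^p$ one can assign $\zeta(x,u)\in\mm^2\Theta$ with the following properties.
\begin{enumerate}
\item[\rm(a)]
$\zeta(x,0)=0$.
Each Taylor coefficient of $\zeta(x,u)$ is a polynomial in finitely many Taylor coefficients of $u$, and the coefficients of this polynomial are tame smooth functions of $x$.
\item[\rm(b)]
Put $\rho(x,u)=(f_x+u)\cdot e(\zeta(x,u))-f_x$.
If $u\in\mm^{2c+2}$ and $(f_x+u)\cdot\gamma\equiv f_x \bmod\mm^l$ for some $\gamma\in U$, then $\rho(x,u)\in\mm^l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $C$ is connected.
Let $K_x$ be the space of polynomials $\zeta\in\Theta$ of degree $\leq c$ with $\zeta f_x\in\mm^c$.
Its codimension is $\sum_{j<c}\dim I_j(f_x)$, so these spaces form a tame smooth vector bundle over $C$.
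For $l\geq c$ consider the linear map
$$
(\zeta_\alpha)_{|\alpha|=l-c}\ \longmapsto\ \sum_\alpha t^\alpha[\zeta_\alpha f_x]_c\in P_l,\qquad\zeta_\alpha\in K_x .
$$
By Lemma~\ref{lm:uniform} its image is $I_l(f_x)$.
So it has constant rank, and its Moore--Penrose inverse is tame and smooth in $x$.
Composing this inverse with $(\zeta_\alpha)\mapsto\sum t^\alpha\zeta_\alpha$ we get linear maps $\Xi_l(x):P_l\to\mm^{l-c}\Theta$ such that
$$
\bigl(\Xi_l(x)v\bigr)f_x\equiv\Pi_l(x)v \mod\mm^{l+1}.
$$
Here $\Pi_l(x)$ is the orthogonal projection onto $I_l(f_x)$.

Put $w_{2c+2}=f_x+u$, and for $l\geq2c+2$ define
$$
\omega_l=-\Xi_l(x)[w_l-f_x]_l,\qquad w_{l+1}=w_l\cdot e(\omega_l).
$$
Since $\omega_l\in\mm^{l-c}\Theta$, the product $e(\omega_{2c+2})\,e(\omega_{2c+3})\cdots$ converges in $U$.
Write it as $e(\zeta(x,u))$.
The operations used are polynomial on each jet space, so (a) holds.

Let $u\in\mm^{2c+2}$.
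By induction $w_l-f_x\in\mm^{2c+2}$, whence $\omega_l(w_l-f_x)\in\mm^{l+1}$.
As $2(l-c)>l$, formula \eqref{eq:linearize} gives
$$
w_{l+1}\equiv w_l-\Pi_l(x)[w_l-f_x]_l \mod\mm^{l+1}.
$$
Therefore $[\rho(x,u)]_j$ is orthogonal to $I_j(f_x)$ for every $j$.

Under the hypothesis of (b), $\rho(x,u)\equiv f_x\cdot\gamma'-f_x\bmod\mm^l$ for $\gamma'=\gamma^{-1}e(\zeta(x,u))\in U$.
If $\rho(x,u)$ had order $j<l$, its non-zero part of degree $j$ would lie in $I_j(f_x)$ by Lemma~\ref{lm:initial}.
This contradicts the orthogonality.
\end{proof}

\begin{lemma}\label{lm:determinacy}
There is $k\geq2c+1$ with the following property.
If $x,y\in X$, $\gamma\in G$, and $f_y\cdot\gamma\equiv f_x\bmod\mm^{k+1}$, then $f_y\cdot\gamma\in f_x\cdot U$.
\end{lemma}
\begin{proof}
It suffices to consider $x$ in one cell $C$ of Lemma~\ref{lm:uniform}.
The set
$$
Q=\{(x,y,\gamma_0)\in C\times X\times G_{2c+1}\ :\ f_y\cdot\tilde\gamma_0-f_x\in\mm^{2c+2}\}
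$$
is tame.
The Taylor coefficients of $\rho=\rho(x,f_y\cdot\tilde\gamma_0-f_x)$ are tame smooth functions on $C\times X\times G_{2c+1}$.
By (T4) there is $k\geq2c+1$ such that at points of $Q$ the relation $\rho\in\mm^{k+1}$ implies $\rho=0$.

Let $f_y\cdot\gamma\equiv f_x\bmod\mm^{k+1}$, and let $\gamma_0$ be the $(2c+1)$-jet of $\gamma$.
Then $(x,y,\gamma_0)\in Q$ and $\gamma\in\tilde\gamma_0U$.
Lemma~\ref{lm:normal}(b) gives $\rho\in\mm^{k+1}$, so $\rho=0$.
Hence $f_y\cdot\tilde\gamma_0$ lies in $f_x\cdot U$, and so does $f_y\cdot\gamma$.
\end{proof}

\section{Stratification}\label{sect:strat}
Fix $k$ as in Lemma~\ref{lm:determinacy} and put $J=R^p/\mm^{k+1}$.
For a section $g$ let $\tau_g:X\to J$ send $x$ to the $k$-jet of $g_x$.
The map $\tau=\tau_f$ is tame.

If $Y\subset J$ is $G_k$-invariant, then $\tau_g^{-1}(Y)$ consists of all representatives of the points of some subset $Y(g)\subset M$.
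This subset is closed if $Y$ is, and
\begin{equation}\label{eq:natural}
Y\bigl(g\cdot(h,A)\bigr)=h^{-1}\bigl(Y(g)\bigr).
\end{equation}

\begin{theorem}\label{th:strat}
There is a finite chain of closed sets $\varnothing=Z_0\subset Z_1\subset\cdots\subset Z_\ell=M$ with the following property.
For every pair $Z'\subset Z$ of consecutive terms there are closed tame invariant sets $Y'\subset Y\subset J$ such that $Z=Y(f)$, $Z'=Y'(f)$, and the sets
$$\Sigma=Y\setminus Y',\qquad S=\tau^{-1}(\Sigma)$$
satisfy these conditions:
\begin{enumerate}
\item[\rm(i)] $\Sigma$ and $S$ are tame manifolds;
\item[\rm(ii)] $T_xS=(d_x\tau)^{-1}\bigl(T_{\tau(x)}\Sigma\bigr)$ for all $x\in S$;
\item[\rm(iii)] the map $\mu(x,\gamma)=\tau(x)\cdot\gamma$ is a submersion $S\times G_k\to\Sigma$;
\item[\rm(iv)] the Hilbert function of $f_x$ is locally constant on $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct the chain downwards, starting from $M=J(f)$.
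Suppose $Z=Y_1(f)\neq\varnothing$, where $Y_1$ is closed, tame and invariant.
Suppose also that $\tilde Z=\tau^{-1}(Y_1)$ is partitioned into finitely many cells.
Let $Y\subset Y_1$ be the closure of $\tau(\tilde Z)\cdot G_k$, and put $d=\dim Y$.
Then $Y(f)=Z$.

{\bf Choice of $Y'$.}
The rank of $\mu:C\times G_k\to J$ at $(x,\gamma)$ is at most $d$ for each cell $C$, and it does not depend on $\gamma$.
Let $C^\circ\subset C$ be the set where it equals $d$.
By (T1) some $C^\circ$ is non-empty.
Let $Y'$ be the closure of the union of the following invariant tame sets, all of dimension $<d$.
\begin{enumerate}
\item[(1)] The sets $\tau(C\setminus C^\circ)\cdot G_k$.
\item[(2)] The set $Y\setminus(Y^\circ\cdot G_k)$, where $Y^\circ$ is a tame $d$-manifold, open in $Y$, with $\dim(Y\setminus Y^\circ)<d$.
Such a manifold exists by (T1).
\item[(3)] The sets $\overline{Y_\lambda}\setminus Y_\lambda$.
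Here $\lambda$ runs over the finitely many Hilbert functions, and $Y_\lambda$ is the union of the orbits $\tau(x)\cdot G_k$ over those $x\in\tilde Z$ for which $f_x$ has Hilbert function $\lambda$.
\end{enumerate}
Put $Z'=Y'(f)$.

By (2), $\Sigma$ is a tame $d$-manifold.
The sets $Y_\lambda$ are disjoint by Lemma~\ref{lm:determinacy}.
By (3) the sets $Y_\lambda\cap\Sigma$ are closed in $\Sigma$ and cover it, so they are also open in it.
This gives (iv).
The set $S$ is open in $\tilde Z$, and by (1) the map $\mu:(C\cap S)\times G_k\to\Sigma$ is a submersion for each cell $C$.
So (iii) will follow once $S$ is known to be a manifold.

{\bf Proof of (i) and (ii).}
Let $x\in C\cap S$ and $L=(d_x\tau)^{-1}(T_{\tau(x)}\Sigma)$.
By the submersion property, $T_xC$ has a complement in $L$ with a basis $v_1,\ldots,v_r$ such that each $d_x\tau(v_i)$ is tangent to the orbit $\tau(x)\cdot G_k$.

The vector $d_x\tau(v_i)$ is the $k$-jet of $df_x(v_i)$.
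The tangent space to the orbit consists of the $k$-jets of $(\xi,\eta)f_x$ with $\xi(0)=0$.
Hence there is $\zeta_i=(\xi_i,\eta_i)\in\Theta$ with $\xi_i(0)=v_i$ and $\zeta_if_x\in\mm^{k+1}$.
By \eqref{eq:AR} we can subtract an element of $\mm\Theta$ and arrange that $\zeta_if_x=0$.

Represent $\xi_i,\eta_i$ by smooth germs at $x$, so that $df(\xi_i)+\eta_if$ is flat at $x$.
For small $s\in\RR^r$ let $\phi_s$ be the time one map of $\sum s_i\xi_i$.
Along an integral curve of this field, $f$ satisfies the linear equation $\dot f=-(\sum s_i\eta_i)f$ up to a term flat at $x$.
Variation of constants gives
$$
f(\phi_s(y))=A_s(y)f(y)+\psi(y,s),
$$
where $A_s(y)\in H$ is smooth in $(y,s)$ and $\psi$ is flat at $(x,0)$.
Taking $k$-jets in $y$, we see that $\tau(\phi_s(y))$ differs from a point of $\tau(y)\cdot G_k$ by a term flat at $(x,0)$.

Let $\nu$ be a tame submersion defining $\Sigma$ near $\tau(x)$.
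The points $\phi_s(y)$ with $y\in C$ form a germ of a smooth manifold $S_1$ with $T_xS_1=L$.
We have just shown that $\nu\circ\tau|_{S_1}$ is flat at $x$.

Since $\ker d_x(\nu\circ\tau)=L$, some $n-\dim L$ components of $\nu\circ\tau$ define near $x$ a tame manifold $S_2\supset S$ with $T_xS_2=L$.
These components are flat on $S_1$ at $x$, so $S_1$ and $S_2$ have contact of infinite order at $x$.
Therefore $\nu\circ\tau|_{S_2}$ is flat at $x$, and by (T3) it vanishes near $x$.
Thus $S=S_2$ near $x$, which proves (i) and (ii).

{\bf Termination.}
A cell with $C^\circ=\varnothing$ is contained in $\tau^{-1}(Y')$.
If $C^\circ\neq\varnothing$, then $C^\circ$ is open and dense in $C$, by (T3) applied to the minors of $d\mu$.
Since $\dim Y'<d$, the set $C\cap\tau^{-1}(Y')$ then has no interior in $C$, so its dimension is smaller than $\dim C$.

Hence a partition of $\tau^{-1}(Y')$ is obtained by keeping some cells and replacing each of the others by finitely many cells of smaller dimension.
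At least one cell is replaced.
If $a_j$ is the number of $j$-dimensional cells, then $(a_n,\ldots,a_0)$ decreases lexicographically.
So the construction reaches the empty set.
\end{proof}

\section{Substitution of flat functions}\label{sect:flat}
Fix consecutive terms $Z'\subset Z$ of the chain and one of the disks $D=D_i$.
Within this chart we write $S$ for $S\cap D$.
It is a closed tame submanifold of the tame open set $\Omega=D\setminus Z'$.
Put $\delta(y)=\dist(y,\RR^n\setminus\Omega)$.
A function on a subset of $\Omega$ is \emph{moderate} if it is bounded by a power of $2/\delta$.
Let $\pi$ be a tame smooth retraction onto $S$.
We shrink its domain so that $\dom\pi\subset\Omega$ and $|\pi(y)-y|<\delta(y)$.

Denote by $\II$ the Fr\'echet space of smooth functions on $\overline D$ which are flat on $Z'\cap D$.
The same letter is used for vector-valued functions.
By Taylor's formula, for $u\in\II$ and all $\alpha,N$,
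\begin{equation}\label{eq:taylor}
|\partial^\alpha u(z)|\leq C_{\alpha,N}\|u\|_{|\alpha|+N}\,\delta(y)^N
\end{equation}
whenever $y\in\Omega\cap D(7/8)$ and $|z-y|<\delta(y)$.
Conversely, a smooth function on $\Omega$ whose derivatives are all $O(\delta^N)$ for every $N$ extends by zero to an element of $\II$.

For an integer $a\geq2$ put
$$
S^a=\{y\in\Omega\cap D(7/8)\ :\ \dist(y,S)\leq(\delta(y)/2)^a\}.
$$
There are $b>a$ and a smooth function $\chi_a:\Omega\to[0,1]$ with moderate derivatives such that
\begin{equation}\label{eq:chi}
\operatorname{supp}\chi_a\subset S^a,\qquad \chi_a=1\ \text{ on }\ S^b\cap D(3/4).
\end{equation}
Indeed, let $\tilde d\geq\dist(\cdot,S)$ and $\tilde\delta\leq\delta$ be regularized distances \cite[Ch.~VI, \S2]{Stein}.
They are comparable to the true distances, and their derivatives are bounded by negative powers of those distances.
Compose $\tilde d/(\tilde\delta/2)^a$ with a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
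Then multiply by a bump function supported in $D(7/8)$ and equal to $1$ on $D(3/4)$.
If $S=\varnothing$, put $\chi_a=0$.

\begin{lemma}\label{lm:subst}
Let $\Phi$ be a tame smooth map on a tame open neighbourhood $\VV$ of $S\times0$ in $\Omega\times\RR^q$, vanishing at all points of the form $(y,0)$.
If $a$ is large and $\chi=\chi_a$, then each of the formulas
$$
u\longmapsto\chi(y)\,\Phi\bigl(y,u(y)\bigr),\qquad\qquad u\longmapsto\chi(y)\,\Phi\bigl(y,u(\pi(y))\bigr)
$$
defines a continuous map from a neighbourhood of $0\in\II$ to $\II$.

If $\VV=\dom\pi\times\RR^q$ and $\Phi$ is a polynomial in its second argument, then these maps are defined and continuous on all of $\II$, and $a$ depends only on $\pi$.
\end{lemma}
\begin{proof}
The function $\delta$ is proper on $S$.
By (T2), the distance from $(x,0)$ to the complement of $\VV\cap(\dom\pi\times\RR^q)$ is at least a power of $\delta(x)/2$ for $x\in S$.
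So for large $a$ this open set contains
$$
K=\{(y,v)\ :\ y\in S^a,\ |v|\leq(\delta(y)/2)^a\}.
$$
The function $\delta(y)$ is proper on $K$ as well, so all derivatives of $\Phi$ and $\pi$ are moderate there.
By \eqref{eq:taylor}, if $u$ is close to $0$, then $(y,u(y))$ and $(y,u(\pi(y)))$ lie in $K$ for all $y\in S^a$.

Differentiate either formula by the chain rule.
Each term is a moderate function multiplied by a derivative of $u$ or by a factor $\partial_y^\alpha\Phi(y,v)$, where $v$ is the value of $u$.
Since $\partial_y^\alpha\Phi(y,0)=0$, the latter factor is bounded by $|v|$ times a moderate function.
By \eqref{eq:taylor} every term is therefore $O(\delta^N)$ for all $N$.

For two arguments $u,u'$ the same computation and the mean value theorem in $v$ bound the $C^l$ norm of the difference by $C\|u-u'\|_{l'}$.
Here $l'$ depends only on $l$, and $C$ is locally bounded in $u,u'$.
This proves continuity.
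In the polynomial case the coefficients and their derivatives are moderate on $S^a$, and no restriction on $v$ is needed.
\end{proof}

We also need a continuous version of Borel's summation.
\begin{lemma}\label{lm:borel}
Consider sequences $(v_l)_{l\geq2}$ of smooth functions on $\overline D$ such that $v_l$ vanishes to order $l$ on $Z$.
For each such sequence one can choose smooth functions $\theta_l$, equal to $1$ near $Z$, so that $\sum\theta_lv_l$ converges in $C^\infty$ and depends continuously on $(v_l)$ in the product topology.
\end{lemma}
\begin{proof}
For $0<\eps\leq1$ take the function of $\dist(y,Z)$ which is $1$ on $[0,2\eps]$, $0$ on $[3\eps,\infty)$, and linear in between.
Let $\theta^\eps$ be its convolution with a standard mollifier of radius $\eps$.
Then $\theta^\eps$ is continuous in $\eps$, equals $1$ near $Z$, vanishes at distance $\geq4\eps$ from $Z$, and satisfies $|\partial^\alpha\theta^\eps|\leq C_\alpha\eps^{-|\alpha|}$.
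Taylor's formula gives $\|\theta^\eps v_l\|_{l-1}\leq C_l\,\eps\|v_l\|_l$.
Put $\theta_l=\theta^{\eps_l}$, where
\begin{equation}\label{eq:eps}
\eps_l=2^{-l}/(1+C_l\|v_l\|_l).
\end{equation}
Each term $\theta_lv_l$ is continuous in $v_l$, and $\|\theta_lv_l\|_{l-1}\leq2^{-l}$.
So the series converges in every $C^r$ norm, uniformly over all sequences.
\end{proof}

Let $v=(\xi,\eta):D\to V$ be smooth, $C^1$ small and supported in $D(7/8)$.
Then $e(v)=(\id+\xi,\exp\eta)$ extends by the identity to an element of $\GG$, which depends continuously on $v$.
It acts by
\begin{equation}\label{eq:action}
\bigl(g\cdot e(v)\bigr)(y)=\exp(\eta(y))\,g\bigl(y+\xi(y)\bigr).
\end{equation}
The right-hand side involves the value $v(y)$ but no derivatives of $v$.
So, as for shifts, a parameter on which $v$ depends may be replaced by a function of $y$.
We use this in the following form.

\begin{lemma}\label{lm:diagonal}
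Let $O\subset S$ be relatively open, and let $\zeta(x;t)=(\xi(x;t),\eta(x;t))$ be a $V$-valued polynomial in $t$ depending smoothly on $x\in O$.
Suppose that two sections $g,g'$ satisfy
$$
\exp(\eta(x;t))\,g\bigl(x+t+\xi(x;t)\bigr)\equiv g'(x+t)\mod\mm^l\qquad\text{for all } x\in O.
$$
If $v(y)-\zeta(\pi(y);y-\pi(y))$ vanishes to order $l$ on $O$, then so does $g\cdot e(v)-g'$.
\end{lemma}
\begin{proof}
The two sides of the congruence differ by $O(|t|^l)$, locally uniformly in $x$.
Put $x=\pi(y)$, $t=y-\pi(y)$, and use \eqref{eq:action}.
We get $(g\cdot e(v)-g')(y)=O(|y-\pi(y)|^l)$ near each point of $O$.
\end{proof}

\section{Passing over one stratum}\label{sect:step}
We keep the pair $Z'\subset Z$ and the notation of Theorem~\ref{th:strat}.
Then $Z\setminus Z'=\Sigma(f)$ is a submanifold of $M$.
It is the image of $S$, so it has finitely many components.

Let $\Af$ be the set of sections $g$ such that $g-f$ is flat on $Z'$.
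A \emph{correction} is a continuous map $\sigma$ from a neighbourhood of $f$ in $\Af$ to $\GG$ such that $\sigma(f)=1$ and each $\sigma(g)$ agrees with the identity to infinite order on $Z'$.
Then $g\mapsto g\cdot\sigma(g)$ is a continuous map into $\Af$ fixing $f$.
Hence finitely many corrections applied one after another give a correction, on a smaller neighbourhood.

\begin{theorem}\label{th:step}
There is a correction $\sigma$ such that $g\cdot\sigma(g)-f$ is flat on $Z$ for every $g\in\Orb(f)$ in its domain.
\end{theorem}

\begin{lemma}\label{lm:location}
Let $b$ be given.
If $g\in\Af$ is sufficiently close to $f$, then $Y'(g)=Z'$, and $\Sigma(g)\cap D(7/8)\subset S^b$ in each chart.
\end{lemma}
\begin{proof}
On $Z'$ we have $\tau_g=\tau$.
Let $y\in\Omega\cap D(7/8)$.
Then $\tau(y)\notin Y'$.
If also $\dist(y,S)\geq(\delta(y)/2)^b$, then $\tau(y)\notin Y$.
The function $\delta$ is proper on both of these sets of points $y$.
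By (T2) there is $N$ such that the distance from $\tau(y)$ to $Y'$, respectively $Y$, is at least $(\delta(y)/2)^N$.
By \eqref{eq:taylor} we have $|\tau_g(y)-\tau(y)|<(\delta(y)/2)^N$ when $g$ is close to $f$.
\end{proof}

For a general section near $f$ the set $\Sigma(g)$ can be smaller than $\Sigma(f)$, or empty.
The next lemma excludes this within the orbit, however far from the identity the equivalence may be.
It is an elementary relative of the theorem that injective endomorphisms of algebraic varieties are surjective \cite{Borel}.

\begin{lemma}\label{lm:count}
If $g\in\Orb(f)$, $Y'(g)=Z'$, and $\Sigma(g)\subset\Sigma(f)$, then $\Sigma(g)=\Sigma(f)$.
\end{lemma}
\begin{proof}
Let $g=f\cdot(h,A)$.
By \eqref{eq:natural}, $h^{-1}$ embeds $\Sigma(f)$ into itself with image $\Sigma(g)=Y(g)\setminus Z'$.
This image is closed in $\Sigma(f)$.
So the image of a component of the largest dimension is open and closed, and is again such a component.
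There are finitely many of them and the map is injective, so it permutes them.
Remove them and repeat the argument in the next dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:step}]
There are three steps, and in each we pass through the charts $D_1,\ldots,D_m$ in turn.
The corrected section is again denoted by $g$, and it is always assumed to be sufficiently close to $f$.
All corrections will be defined on neighbourhoods of $f$ in $\Af$.
The hypothesis $g\in\Orb(f)$, which they preserve, is used only to verify their effect.

{\bf Step 1: arranging $\Sigma(g)=\Sigma(f)$.}
The set
$$
W=\{(y,u)\in\dom\pi\times J\ :\ \tau(y)+u\in\Sigma\}
$$
is a tame manifold containing $S\times0$.
Consider the map $W\to S\times J$ given by $(y,u)\mapsto(\pi(y),u)$.
A vector in the kernel of its differential at $(x,0)$ has the form $(v,0)$ with $d\pi(v)=0$ and $d\tau(v)\in T\Sigma$.
By (ii) of Theorem~\ref{th:strat}, $v\in T_xS$, so $v=d\pi(v)=0$.

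By Lemma~\ref{lm:inv}(a) there is a tame smooth map $\lambda(x,u)$ such that $\lambda(x,0)=x$, and $\lambda(\pi(y),u)=y$ for $(y,u)\in W$ near $S\times0$.
Put $\Phi(y,u)=\pi(y)-\lambda(\pi(y),u)$.
On a sufficiently small tame open neighbourhood $\VV$ of $S\times0$ we have
$$
\Phi(y,0)=0,\qquad\qquad\Phi(y,u)=\pi(y)-y\quad\text{for }(y,u)\in W .
$$
Define
$$
h_g(y)=y+\chi(y)\,\Phi\bigl(y,\tau_g(y)-\tau(y)\bigr).
$$
By Lemma~\ref{lm:subst}, $g\mapsto(h_g,1)^{-1}$ is a correction.
By \eqref{eq:natural} it replaces $\Sigma(g)$ with $h_g(\Sigma(g))$.

For $y\in\Sigma(g)$ we have $h_g(y)=y+\chi(y)(\pi(y)-y)$.
So $h_g$ fixes the points of $\Sigma(g)\cap\Sigma(f)$.
By Lemma~\ref{lm:location} and \eqref{eq:chi} it maps $\Sigma(g)\cap D(3/4)$ into $\Sigma(f)$.

Apply this in all charts.
The maps $h_g$ are close to the identity, so a point of $D_i(1/2)$ is still in $D_i(3/4)$ when the $i$-th chart is treated.
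Hence every point of $\Sigma(g)$ is moved into $\Sigma(f)$ and stays there.
Now $\Sigma(g)\subset\Sigma(f)$, and Lemmas~\ref{lm:location} and~\ref{lm:count} give equality.

{\bf Step 2: arranging $\tau_g=\tau$ on $S$.}
By (iii) of Theorem~\ref{th:strat} the map
$$
S\times S\times G_k\to S\times\Sigma,\qquad(x,x',\gamma)\mapsto\bigl(x,\tau(x')\cdot\gamma\bigr)
$$
is a submersion.
Apply Lemma~\ref{lm:inv}(b) along the manifold of points $(x,x,1)$.
We obtain tame smooth maps $x'(x,u)\in S$ and $\gamma(x,u)\in G_k$ on a tame open neighbourhood of $S\times0$ in $S\times J$, such that
$$
\tau(x')\cdot\gamma=\pi_\Sigma(\tau(x)+u),\qquad x'(x,0)=x,\qquad\gamma(x,0)=1.
$$
Write $\gamma=(\phi,A)$.
Define a $V$-valued polynomial $\kappa(x,u;t)=(\xi,\eta)$ of degree $\leq k$ in $t$ by
$$
x+t+\xi(t)=x'+\phi(t),\qquad\exp\eta(t)\equiv A(t)\mod\mm^{k+1}.
$$
The second equation is solved by an analytic map near $A=1$.
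So after shrinking the neighbourhood, $\kappa$ is tame and smooth, and $\kappa(x,0;t)=0$.
If $\tau(x)+u\in\Sigma$, then the $k$-jet of $\exp(\eta(t))f(x+t+\xi(t))$ is $\tau(x)+u$.

Fix a smooth function $\beta$ supported in $\Int D(3/4)$ and equal to $1$ on $D(5/8)$.
Put $u_g=\beta\,(\tau_g-\tau)\in\II$ and
$$
v_g(y)=\chi(y)\,\kappa\bigl(\pi(y),u_g(\pi(y));\,y-\pi(y)\bigr).
$$
By Lemma~\ref{lm:subst}, $g\mapsto e(v_g)^{-1}$ is a correction.
Near each point of $S$ either $\chi=1$ or $\beta\circ\pi=0$, so the factor $\chi$ can be omitted there.

Suppose $g\in\Orb(f)$ and $\Sigma(g)=\Sigma(f)$.
Put $g'=g\cdot e(v_g)^{-1}$, and let $h_g$ now be the diffeomorphism underlying $e(v_g)$.
For $x\in S$ we have $h_g(x)=x'(x,u_g(x))\in S$.
Hence $\Sigma(g')=h_g(\Sigma(f))\subset\Sigma(f)$, and Lemmas~\ref{lm:location} and~\ref{lm:count} give
$$\Sigma(g')=h_g(\Sigma(f))=\Sigma(f).$$

On $O=S\cap\Int D(5/8)$ we have $\tau+u_g=\tau_g\in\Sigma$.
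By Lemma~\ref{lm:diagonal}, $f\cdot e(v_g)$ and $g$ have the same $k$-jets on $O$.
So $f$ and $g'$ have the same $k$-jets on $h_g(O)$.
This set is open in $\Sigma(f)$, and it contains $S\cap D(1/2)$ because $h_g$ is close to the identity.

If the $k$-jets of $g$ and $f$ already agree on an open subset of $\Sigma(f)$, then $v_g=0$ near that subset, and the agreement is preserved.
So after passing through all charts we have $\tau_g=\tau$ on $S$.

{\bf Step 3: arranging $g_x=f_x$ on $S$.}
By (iv) of Theorem~\ref{th:strat}, Lemma~\ref{lm:normal} applies to $C=S$.
Let $\zeta_l(x,u;t)$ be the part of $\zeta(x,u)$ of degree $l\geq2$ in $t$.
Put $u_x=\beta(x)(g_x-f_x)\in R^p$ and
$$
v_l(y)=\chi(y)\,\zeta_l\bigl(\pi(y),u_{\pi(y)};\,y-\pi(y)\bigr).
$$
Each Taylor coefficient of $u_x$ belongs to $\II$ as a function of $x$.
By Lemma~\ref{lm:normal}(a) and the polynomial case of Lemma~\ref{lm:subst}, each $v_l\in\II$ is defined for \emph{all} $g\in\Af$ and depends continuously on $g$.
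It vanishes to order $l$ on $Z$, and it is zero for $g=f$.

Let $v_g=\sum\theta_lv_l$ be given by Lemma~\ref{lm:borel}.
Then $v_g\in\II$ is continuous in $g$ and $v_f=0$.
So $g\mapsto e(v_g)$ is a correction.
Put $g'=g\cdot e(v_g)$.

Suppose $g\in\Orb(f)$ and $\tau_g=\tau$ on $S$.
For $x\in S$ both $g_x-f_x$ and $u_x$ lie in $\mm^{k+1}\subset\mm^{2c+2}$.
Lemma~\ref{lm:normal}(b) with $\gamma=1$ gives
\begin{equation}\label{eq:keep}
g_x\cdot e(\zeta(x,u_x))\equiv(f_x+u_x)\cdot e(\zeta(x,u_x))\equiv f_x\mod\mm^{k+1}.
\end{equation}
By \eqref{eq:pointwise} and Lemma~\ref{lm:determinacy} we also have $g_x\in f_x\cdot U$.
So where $\beta(x)=1$, Lemma~\ref{lm:normal}(b) applies for all $l$ and gives
\begin{equation}\label{eq:solve}
g_x\cdot e(\zeta(x,u_x))=f_x .
\end{equation}

For every $l$, the difference between $v_g(y)$ and $\sum_{j<l}\zeta_j(\pi(y),u_{\pi(y)};y-\pi(y))$ vanishes to order $l$ on $S$.
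So Lemma~\ref{lm:diagonal} applies.
From \eqref{eq:keep} we get $\tau_{g'}=\tau$ on $S$.
From \eqref{eq:solve} we get that $g'-f$ is flat on $S\cap\Int D(5/8)$.

If $g-f$ is already flat on an open subset of $\Sigma(f)$, then all $v_l$ vanish on a common neighbourhood of that subset, and flatness is preserved.
So after passing through all charts $g-f$ is flat on $\Sigma(f)\cup Z'=Z$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:families}}\label{sect:proof}

\subsection{Proof of Theorem~\ref{th:main}.}
Take the chain of Theorem~\ref{th:strat}.
We construct open neighbourhoods $\NN_j$ of $f$ in $\overline{\Orb(f)}$ and continuous maps $\sigma_j:\NN_j\to\GG$ such that $\sigma_j(f)=1$ and $g\cdot\sigma_j(g)-f$ is flat on $Z_j$.
Since $Z_0=\varnothing$, we can take $\sigma_0\equiv1$.

Suppose $\sigma_j$ is constructed.
Let $\sigma'$ be the correction of Theorem~\ref{th:step} for the pair $Z_j\subset Z_{j+1}$.
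On a smaller neighbourhood $\NN_{j+1}$ put
$$
\sigma_{j+1}(g)=\sigma_j(g)\,\sigma'\bigl(g\cdot\sigma_j(g)\bigr).
$$
Then $g\cdot\sigma_{j+1}(g)-f$ is flat on $Z_{j+1}$ for $g\in\NN_{j+1}\cap\Orb(f)$.
Such $g$ are dense in $\NN_{j+1}$, and flatness is a closed condition.
So it holds on all of $\NN_{j+1}$.

Since $Z_\ell=M$, the map $\sigma=\sigma_\ell$ on $\NN=\NN_\ell$ satisfies $g\cdot\sigma(g)=f$.
In particular $\NN\subset\Orb(f)$.
Translating $\NN$ by $\GG$ shows that $\Orb(f)$ is open in its closure.
Finally, $(s,g)\mapsto s\,\sigma(g)^{-1}$ is an $\Stab(f)$-equivariant homeomorphism $\Stab(f)\times\NN\to q_f^{-1}(\NN)$ over $\NN$.
Its translates trivialize $q_f$ near all other points.
\qed

\medskip
For a compact cube $K$, give the smooth families $(g_s)_{s\in K}$ the $C^\infty$ topology in the variables $(s,x)$.
\begin{lemma}\label{lm:param}
To every smooth family $(g_s)_{s\in K}$ in $\Orb(f)$ which is sufficiently close to the constant family $f$, one can assign a smooth family $\sigma_s\in\GG$ with $g_s\cdot\sigma_s=f$.
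The assignment is continuous, and $\sigma_s=1$ whenever $g_s=f$.
\end{lemma}
\begin{proof}
Repeat the construction with families.
If $g_s-f$ is flat on $Z'$ for all $s$, then so are its derivatives in $s$.
Hence \eqref{eq:taylor} and the proof of Lemma~\ref{lm:subst} cover derivatives in $s$ as well.
So Steps 1 and 2, and the formulas for $v_l$ in Step 3, applied to each $g_s$, give smooth families depending continuously on $(g_s)$.

The only change is in \eqref{eq:eps}, where we now take the $C^l$ norm on $K\times\overline D$.
Then $\theta_l$ does not depend on $s$, and the proof of Lemma~\ref{lm:borel} gives convergence and continuity in $C^\infty(K\times\overline D)$.
The verification in Step 3 uses only that $\theta_l=1$ near $Z$ and that the series converges, so it holds for each $s$.
If $g_s=f$, then all the expressions substituted vanish at that $s$, and $\sigma_s=1$.
\end{proof}

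\subsection{Proof of Theorem~\ref{th:families}.}
Take coordinates $s\in\RR^d$ centred at the given value of the parameter.
Acting by one element of $\GG$ we may assume $g_0=f$.
As $\eps\to0$, the family $(g_{\eps s})$, $s\in[-1,1]^d$, tends to the constant family.
Apply Lemma~\ref{lm:param} to it.
\qed

\section{Proof of Theorem~\ref{th:shift}}\label{sect:proofshift}

{\bf Generators.}
In a chart where $f$ is analytic, the analytic vector fields annihilating $f$ form the sheaf of relations among the partial derivatives of $f$.
By Oka's theorem this sheaf is coherent.
By Malgrange's theorem \cite[Ch.~VI]{Mal}, the ring of smooth germs is flat over the ring of analytic germs.
So smooth relations are locally smooth combinations of analytic ones.
This also holds for relations depending smoothly on one more variable, because analytic germs in $n+1$ variables are flat over those in $n$ variables.

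Cutting off local generators and using a partition of unity, we get finitely many generators of $\mathfrak{s}(f)$ with the following property.
Every smooth family $X_s\in\mathfrak{s}(f)$, $s\in\RR/\ZZ$, can be written as
\begin{equation}\label{eq:coeff}
X_s=\sum_ju_j(s,\cdot)\,F_j,\qquad u\in C^\infty(\RR/\ZZ\times M,\RR^N).
\end{equation}
Any other finite system of generators then has the same property.
A continuous linear surjection of Fr\'echet spaces has a continuous right inverse sending $0$ to $0$, by the Bartle--Graves--Michael theorem \cite[Ch.~II, \S7]{BP}.
So $u$ can be chosen to depend continuously on $(X_s)$ and to vanish for the zero family.

{\bf A smooth path in the stabilizer.}
Fix a Riemannian metric on $M$.
Fix also a smooth function $\theta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.
For $h\in\Stab(f)$ close to the identity put
$$h_s(x)=\exp_x\bigl(\theta(s)\exp_x^{-1}h(x)\bigr).$$
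The family $g_s=f\circ h_s$ lies in $\Orb(f)$, is close to the constant one, and equals $f$ near both ends.
Let $\sigma_s$ be given by Lemma~\ref{lm:param}.
Then $\tilde h_s=h_s\circ\sigma_s$ is a smooth path in $\Stab(f)$ from $\id_M$ to $h$, constant near the ends.

Its velocity field $X_s=(\partial_s\tilde h_s)\circ\tilde h_s^{-1}$ belongs to $\mathfrak{s}(f)$ and vanishes near the ends.
Write it in the form \eqref{eq:coeff}.
Then $u$ depends continuously on $h$, and $u=0$ for $h=\id_M$.

{\bf From the path to a shift.}
This is a standard argument for singular foliations, cf.\ \cite{AS}.
The module $\mathfrak{s}(f)$ is closed under brackets, so $[F_l,F_q]=\sum_jc_{lq}^jF_j$ with smooth $c_{lq}^j$.
We claim that
\begin{equation}\label{eq:variation}
\frac{\partial\Flow}{\partial a_i}(x,a)=\sum_jb_{ij}(x,a)\,F_j\bigl(\Flow(x,a)\bigr),\qquad b_{ij}(x,0)=\delta_{ij},
\end{equation}
with smooth $b_{ij}$.
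Indeed, along the curve $x(t)=\Flow(x,ta)$ solve the linear system
$$
\dot b_{ij}+\sum_{l,q}a_l\,c_{lq}^j(x(t))\,b_{iq}=\delta_{ij},\qquad b_{ij}|_{t=0}=0.
$$
Then $\sum_jb_{ij}F_j(x(t))$ satisfies the same variational equation and initial condition as $\partial x(t)/\partial a_i$.
Taking $t=1$ gives \eqref{eq:variation}.

For each $x\in M$ consider the differential equation for $a=a(x,s)\in\RR^N$:
$$
\sum_i\frac{\partial a_i}{\partial s}\,b_{ij}(x,a)=u_j\bigl(s,\Flow(x,a)\bigr),\qquad a(x,0)=0.
$$
The matrix $(b_{ij})$ is invertible for small $a$.
So for small $u$ the solution exists on $M\times[0,1]$, is smooth, and depends continuously on $u$.
It is zero for $u=0$.
By \eqref{eq:variation} the curve $s\mapsto\Flow(x,a(x,s))$ is the integral curve of $X_s$ starting at $x$.
Hence $\Flow(x,a(x,1))=\tilde h_1(x)=h(x)$, and we put $\alpha_h=a(\cdot,1)$.
\qed

\end{document}
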